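\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts}
\date{}
\newcommand{\D}{{\rm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dist}{{\rm dist}}
\def\S{{\mathbb S}}
\def\H{{\mathbb H}}

\begin{document}

\begin{center}
{\Large \bf Covering Balls with Horoconvex Sets and Planks\\[3mm] in Hyperbolic Space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{7mm}

\begin{quote}
{\bf Abstract.} We prove sharp hyperbolic versions of Kadets' inradius inequality and of the plank theorem for balls, for all dimensions and all radii. Horoconvex sets covering a ball of radius $R$ have inradii adding up to at least $R$. Planks of widths $2r_1,\dots,2r_m$ covering the ball satisfy the stronger inequality $\sum\sinh r_i\ge\sinh R$, with equality only for a single plank.
\end{quote}

\vspace{3mm}

{\bf 1. Introduction}

We work in the hyperbolic space $\H^n$ of curvature $-1$ and dimension $n\ge2$, with distance function $d$. A nonempty set $K\subset\H^n$ is {\em horoconvex} if it is an intersection of closed horoballs. Closed balls are examples. We write $r(K)$ for the {\em inradius} of $K$, the supremum of the radii of the balls in $K$. Throughout, $B$ is a closed ball with center $o$ and radius $R>0$.

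Our first result is the following.

\vspace{3mm}

{\bf Theorem 1.} {\em Let $K_1,\dots,K_m$ be horoconvex sets which meet $B$ and together cover it. Then
$$ \sum_{i=1}^m r(K_i)\ge\sum_{i=1}^m r(K_i\cap B)\ge R.$$}

Questions of this kind go back to Tarski's plank problem, which Bang \cite{Ba51} solved. Kadets \cite{Ka05} replaced the planks by arbitrary convex sets and showed that in Hilbert space the inradii of convex sets covering a ball add up to at least its radius (for the plane, see also A.~Bezdek \cite{Bez07}). K.~Bezdek and Schneider \cite{BS10} observed that these proofs do not carry over to curved space, and they used a volume estimate to obtain the inequality for spherical balls of radius at least $\pi/2$. The present note does not settle their problem for smaller spherical balls. It deals with the other curved space form.

In hyperbolic space, Akopyan and Karasev \cite{AK12} found that Kadets' inequality is false: a large disc can be covered by two convex sets, each with inradius less than half its radius. A Euclidean halfspace has two hyperbolic counterparts, the halfspace and the horoball, and Theorem 1 shows that with the second one the inequality holds without any loss. P\'al's isominwidth problem behaves similarly, see \cite{BFS}.

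We prove more than Theorem 1. For a compact horoconvex set $K$ and $0\le w\le r(K)$, call
$$ \{x\in K: d(x,{\rm bd}\,K)\le w\} $$
a {\em horoconvex shell of thickness $w$}.

\vspace{3mm}

{\bf Theorem 2.} {\em If $B$ is covered by horoconvex shells of thicknesses $w_1,\dots,w_m$, then
$$ \sum_{i=1}^m w_i\ge R.$$}

Concentric spherical shells give equality for any prescribed thicknesses with sum $R$. To obtain Theorem 1, note that $K_i\cap B$ is compact and horoconvex, and that it coincides with its own shell of thickness $r(K_i\cap B)$.

We turn to Tarski's problem itself. A {\em plank of width $2r>0$} in $\H^n$ is the set of points at distance at most $r$ from a hyperplane, its {\em middle hyperplane}. It is convex and has inradius $r$. It is not horoconvex, so Theorem 1 does not apply. On the sphere the corresponding sets are the zones, and the plank theorem for them, conjectured by L.~Fejes T\'oth, was proved by Jiang and Polyanskii \cite{JP17}. We know of no earlier hyperbolic version. Here the right inequality is not linear in the widths.

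\vspace{3mm}

{\bf Theorem 3.} {\em If $B$ is covered by planks of widths $2r_1,\dots,2r_m$, then
$$ \sum_{i=1}^m \sinh r_i\ge \sinh R.$$
Equality holds if and only if $m=1$, $r_1=R$, and the middle hyperplane contains $o$.}

\vspace{3mm}

Since $\sinh$ is superadditive on $[0,\infty)$, the total width is at least $2R$, as in Euclidean space. For thin planks the bound is exponentially larger than this, and it is accurate up to the factor $\pi/2$. Indeed, take $m$ hyperplanes through an $(n-2)$-dimensional subspace containing $o$, with angle $\pi/m$ between neighbours. Every point of $B$ is within distance $r$ of one of them if $\sinh r\ge\sinh R\,\sin(\pi/2m)$. Hence, in every dimension, the least number $N$ of planks of width $2r$ covering $B$ satisfies
$$ \frac{\sinh R}{\sinh r}\le N\le\left\lceil\frac{\pi}{2}\cdot\frac{\sinh R}{\sinh r}\right\rceil.$$

Bang's theorem does not extend to arbitrary convex bodies of $\H^n$. Every triangle in $\H^2$ has inradius less than $\frac12\log 3$ and is therefore covered by three planks of width $\log 3$, whereas large regular triangles lie in no plank of bounded width.

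The proof of Theorem 2 is a minimum principle. Finding an uncovered point by extremizing a function is Bang's idea, which was adapted to convex sets by Kadets \cite{Ka05} and Balitskiy \cite{Bal}. These authors work with finite sums of vectors. We use instead the Euclidean distances, in the Poincar\'e model, to all the hyperbolic inner parallel sets of the covering sets. Theorem 3 is reduced to the plane by a theorem of Glazyrin, Karasev and Polyanskii \cite{GKP23}. In the plane we follow the classical argument of Moese and Tarski \cite{Ta32}, for which we prove a hyperbolic form of Archimedes' hat-box theorem.

\vspace{5mm}

{\bf 2. Proof of Theorem 2}

In this section $\H^n$ is the open unit ball of $\R^n$ with the line element $\rho(x)|\D x|$, where
$$ \rho(x)=\frac{2}{1-|x|^2}, $$
and $o$ is the origin. Thus $B=\{x:|x|\le\tanh(R/2)\}$. Convexity, gradients, the scalar product $\langle\cdot,\cdot\rangle$ and the symbol $\dist$ refer to the Euclidean structure.

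For $\xi\in\S^{n-1}$, let
$$ b_\xi(x):=\log\frac{|x-\xi|^2}{1-|x|^2} $$
be the Busemann function. We need three of its standard properties. Its sublevel sets are the closed horoballs centered at $\xi$; these are Euclidean balls with the point $\xi$ removed, and hence are convex. Its gradient satisfies $|\nabla b_\xi|=\rho$. Its maximum on the hyperbolic ball with center $x$ and radius $s$ is $b_\xi(x)+s$.

For a compact horoconvex set $K$, put
$$ h_K(\xi):=\max_{z\in K}b_\xi(z),\qquad \delta_K(x):=\min_{\xi\in\S^{n-1}}\big(h_K(\xi)-b_\xi(x)\big). $$
The minimum exists because $h_K$ is continuous. Horoconvexity means that $K=\{\delta_K\ge0\}$. By the third property, for $s\ge0$ the hyperbolic ball with center $x$ and radius $s$ lies in $K$ if and only if $\delta_K(x)\ge s$. Therefore $\delta_K(x)=d(x,{\rm bd}\,K)$ for $x\in K$, and $\max\delta_K=r(K)$. For every real $s\le r(K)$, negative values included, the set
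$$ K(s):=\{x\in\H^n:\delta_K(x)\ge s\} $$
is a nonempty intersection of horoballs, hence convex. Consequently $\dist(\cdot,K(s))$ is a convex function with Lipschitz constant $1$. It depends monotonically on $s$.

The following estimate shows that integrating these functions over $s$ produces a definite amount of convexity.

\vspace{3mm}

\noindent{\bf Lemma.} {\em Let $x\in\H^n$, $s_0:=\delta_K(x)$ and $a<s_0$. Put
$$ J(y):=\int_a^{s_0}\dist(y,K(s))\,\D s. $$
Then $J\ge0$, $J(x)=0$, and there is a unit vector $\nu$ with
$$ J(x+\tau\nu)\ge\tfrac12\rho(x)\tau^2+O(\tau^3)\qquad\mbox{as }\tau\downarrow0. $$}

The first two assertions are clear, since $x\in K(s)$ for $s\le s_0$. For the third, choose $\xi$ with $h_K(\xi)-b_\xi(x)=s_0$, and put
$$ \nu:=\frac{\nabla b_\xi(x)}{\rho(x)},\qquad y:=x+\tau\nu,\qquad \eta:=b_\xi(y)-b_\xi(x)=\rho(x)\tau+O(\tau^2). $$
Let $\tau$ be so small that $0<\eta<s_0-a$, and let $s\in[s_0-\eta,s_0]$. Every $z\in K(s)$ satisfies $b_\xi(z)\le h_K(\xi)-s=b_\xi(x)+s_0-s$, that is,
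$$ b_\xi(y)-b_\xi(z)\ge\eta-(s_0-s). $$
As $x\in K(s)$, only points $z$ with $|z-y|\le\tau$ matter for $\dist(y,K(s))$. On the Euclidean ball formed by these points we have $|\nabla b_\xi|\le\rho(x)+c\tau$, with $c$ independent of $\tau$ and $s$. Hence
$$ \dist(y,K(s))\ge\frac{\eta-(s_0-s)}{\rho(x)+c\tau}. $$
Integration over $s\in[s_0-\eta,s_0]$ gives
$$ J(y)\ge\frac{\eta^2}{2(\rho(x)+c\tau)}=\tfrac12\rho(x)\tau^2+O(\tau^3), $$
which proves the Lemma.

\vspace{3mm}

We compare such integrals with the smooth function
$$ \Phi(x):=\int_0^{|x|}2\,{\rm artanh}\,\sigma\;\D\sigma. $$
Its radial derivative at $x$ is $2\,{\rm artanh}\,|x|=d(o,x)$, which equals $R$ on ${\rm bd}\,B$. For $x\not=o$, its Hessian has the eigenvalue $\rho(x)$ in the radial direction and the eigenvalue
$$ \frac{2\,{\rm artanh}\,|x|}{|x|}=\frac1{|x|}\int_0^{|x|}\frac{2\,\D\sigma}{1-\sigma^2}\le\rho(x) $$
in the orthogonal directions. At $o$ all eigenvalues equal $2=\rho(o)$. Thus, for every $x$ and every unit vector $\nu$,
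\begin{equation}\label{hess}
\Phi(x+\tau\nu)-\Phi(x)-\tau\langle\nabla\Phi(x),\nu\rangle\le\tfrac12\rho(x)\tau^2+O(\tau^3).
\end{equation}

Now let the shells $\{0\le\delta_{K_i}\le w_i\}$, $i=1,\dots,m$, cover $B$, and suppose that $\sum w_i<R$. Choose $\varepsilon>0$ and $\lambda\in(0,1)$ with
$$ W:=\sum_{i=1}^m(w_i+\varepsilon)<\lambda R, $$
and define
$$ F(y):=\sum_{i=1}^m\int_{-\varepsilon}^{w_i}\dist(y,K_i(s))\,\D s. $$
This function is convex and has Lipschitz constant $W$. Let $x$ be a point where $\lambda\Phi-F$ attains its minimum over $B$. On ${\rm bd}\,B$ the radial derivative of $\lambda\Phi$ is $\lambda R>W$, so a small step from a boundary point towards $o$ decreases $\lambda\Phi-F$. Hence $x$ is an interior point of $B$.

The point $x$ lies in one of the shells, say $s_0:=\delta_{K_1}(x)\in[0,w_1]$. Write $F=G+J$, where $J$ is the function of the Lemma for $K=K_1$ and $a=-\varepsilon$. The remainder $G$ is a sum of integrals of convex functions, so it is convex. Let $p$ be a subgradient of $G$ at $x$. By the choice of $x$ and because $J(x)=0$, all $y\in B$ satisfy
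\begin{equation}\label{min}
\langle p,y-x\rangle+J(y)\le F(y)-F(x)\le\lambda\big(\Phi(y)-\Phi(x)\big).
\end{equation}
Since $J\ge0$, the smooth function $\lambda\Phi-\langle p,\cdot\rangle$ has a local minimum at $x$, and so $p=\lambda\nabla\Phi(x)$. We insert $y=x+\tau\nu$ in (\ref{min}), with $\nu$ from the Lemma, and use (\ref{hess}). This yields
$$ \tfrac12\rho(x)\tau^2\le\tfrac{\lambda}2\rho(x)\tau^2+O(\tau^3)\qquad\mbox{as }\tau\downarrow0, $$
which contradicts $\lambda<1$. Theorem 2 is proved.

\vspace{3mm}

With halfspaces in place of horoballs, $\rho=1$ and $\Phi(x)=|x|^2/2$, the same argument proves Kadets' theorem in $\R^n$. It does not work in the stereographic model of the sphere. There the conformal factor decreases with $|x|$, so (\ref{hess}) fails, and spherically convex sets need not have convex images.

\vspace{5mm}

{\bf 3. Proof of Theorem 3}

We use the hyperboloid model
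$$ \H^n=\{x=(x_0,X)\in\R\times\R^n: x_0^2-|X|^2=1,\ x_0>0\} $$
with the form $[x,y]:=-x_0y_0+\langle X,Y\rangle$ and with $o=(1,0)$. A plank of width $2r$ whose middle hyperplane has distance $\beta\ge0$ from $o$ can be written as
$$ P=\{x\in\H^n:|[x,v]|\le\sinh r\},\qquad v=(\sinh\beta,\ \nu\cosh\beta),\quad\nu\in\S^{n-1}. $$
For $t>0$ and $\omega\in\S^{n-1}$, the point $(\cosh t,\ \omega\sinh t)$ belongs to $P$ if and only if the angle $\psi\in[0,\pi]$ between $\omega$ and $\nu$ satisfies
\begin{equation}\label{band}
|\cosh\beta\,\sinh t\,\cos\psi-\sinh\beta\,\cosh t|\le\sinh r.
\end{equation}
These angles form a closed interval, possibly empty. We denote its length by $\alpha_P(t)$. It is continuous in $t$, and it depends on $r$ and $\beta$ but not on $n$.

The theorem of Glazyrin, Karasev and Polyanskii \cite{GKP23} on spherical segments states the following: {\em if finitely many sets $\{\omega:a_i\le\angle(\omega,\nu_i)\le b_i\}$, with $\nu_i\in\S^{n-1}$ and $0\le a_i\le b_i\le\pi$, cover $\S^{n-1}$, then $\sum(b_i-a_i)\ge\pi$.} So if the planks $P_1,\dots,P_m$ cover $B$, then
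\begin{equation}\label{gkp}
\sum_{i=1}^m\alpha_{P_i}(t)\ge\pi\qquad\mbox{for }0<t\le R.
\end{equation}
We integrate (\ref{gkp}) with the positive weight
$$ k(t):=\frac{\sinh t\,\cosh t}{\sqrt{\cosh^2R-\cosh^2t}},\qquad\int_0^Rk(t)\,\D t=\sinh R. $$
The inequality of Theorem 3 is then an immediate consequence of the next statement.

\vspace{3mm}

\noindent{\bf Proposition.} {\em For every plank $P$ as above,
$$ \int_0^R\alpha_P(t)k(t)\,\D t\le\pi\sinh r, $$
and equality holds whenever $\beta+r\le R$.}

\vspace{3mm}

Since $\alpha_P$ does not depend on $n$, we may assume $n=2$. Put $C:=\cosh R$, and let $\mu$ be the measure on $\H^2$ which has density $x_0/\sqrt{C^2-x_0^2}$ with respect to hyperbolic area in the interior of $B$, and which vanishes elsewhere. In polar coordinates the area element is $\sinh t\,\D t\,\D\psi$, and each angle $\psi\in(0,\pi)$ occurs for two directions. Hence
$$ \mu(P)=2\int_0^R\alpha_P(t)k(t)\,\D t. $$

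We compute $\mu(P)$ in coordinates adapted to $P$. Let $e_0:=(\cosh\beta,\ \nu\sinh\beta)$ and $e_1:=(0,\nu')$, where $\nu'$ is a unit vector orthogonal to $\nu$. Then
$$ x=\sqrt{1+u^2}\,(e_0\cosh y+e_1\sinh y)+uv,\qquad(u,y)\in\R^2, $$
parametrizes $\H^2$. The area element is $\D u\,\D y$, and $P=\{|u|\le\sinh r\}$. With $u=\sinh\theta$ we have
$$ x_0=A\cosh y+E,\qquad A:=\cosh\theta\cosh\beta,\quad E:=\sinh\theta\sinh\beta. $$
Put
$$ p:=A+E=\cosh(\beta+\theta),\qquad q:=A-E=\cosh(\beta-\theta). $$
For fixed $u$ and $y>0$, the substitution $z=x_0$ gives
$$ \D y=\frac{\D z}{\sqrt{(z-E)^2-A^2}}=\frac{\D z}{\sqrt{(z-p)(z+q)}},\qquad z>p. $$
Therefore the integral of the density of $\mu$ over $y\in\R$ is $2I(p,q)$, where
$$ I(p,q):=\int_p^C\frac{z\,\D z}{\sqrt{(C^2-z^2)(z-p)(z+q)}}\qquad\mbox{if }p<C, $$
and $I(p,q):=0$ if $p\ge C$. Replacing $u$ by $-u$ interchanges $p$ and $q$. We arrive at
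\begin{equation}\label{fermi}
\int_0^R\alpha_P(t)k(t)\,\D t=\int_0^{\sinh r}\big(I(p,q)+I(q,p)\big)\,\D u,
\end{equation}
where now $p\ge q\ge1$. In general the two terms are elliptic integrals, but their sum is constant:
\begin{equation}\label{abel}
I(p,q)+I(q,p)=\pi\qquad\mbox{for }0<q\le p<C.
\end{equation}

To prove (\ref{abel}), consider the polynomial $Q(z):=(z+C)(z+q)(z-p)(z-C)$, and let $\sqrt Q$ be the product of the principal square roots of its four factors. This function extends holomorphically to the complement of the two cuts $[-C,-q]$ and $[p,C]$, and it is asymptotic to $z^2$ at infinity. So the integral of $z/\sqrt Q$ over a large positively oriented circle is $2\pi i$. On the upper side of $[p,C]$ one factor is negative and $\sqrt Q=i|Q|^{1/2}$. On the upper side of $[-C,-q]$ three factors are negative and $\sqrt Q=-i|Q|^{1/2}$. Thus $z/\sqrt Q=-i|z|\,|Q|^{-1/2}$ on the upper sides of both cuts, and it has the opposite sign on the lower sides. Contracting the circle onto the cuts gives
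$$ 2\pi i=2i\left(\int_p^C+\int_{-C}^{-q}\right)\frac{|z|\,\D z}{|Q(z)|^{1/2}}=2i\big(I(p,q)+I(q,p)\big), $$
where $z$ has been replaced by $-z$ in the second integral. This is (\ref{abel}).

In the remaining case $p\ge C$ we have $I(p,q)=0$ and $I(q,p)\le I(q,q)\le\pi/2$, by monotonicity in the second variable and (\ref{abel}). So the integrand on the right side of (\ref{fermi}) never exceeds $\pi$. If $\beta+r\le R$, then $p<C$ for all $u<\sinh r$, and the integrand equals $\pi$. The Proposition is proved, and with it the inequality of Theorem 3.

\vspace{3mm}

It remains to determine the case of equality. The single plank named in the theorem covers $B$ and gives equality. Conversely, suppose that $P_1,\dots,P_m$ cover $B$ and that $\sum\sinh r_i=\sinh R$. By continuity, (\ref{gkp}) is then an equality for all $t\in(0,R]$.

Suppose first that $o$ is an interior point of no plank. If $o\notin P_i$, then $\alpha_{P_i}(t)=0$ for small $t$. If $o\in{\rm bd}\,P_i$, then $\beta=r_i$ in (\ref{band}), and for small $t$
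$$ \alpha_{P_i}(t)=\arccos\big(\tanh r_i\,\tanh(t/2)\big). $$
This is less than $\pi/2$ and tends to $\pi/2$ as $t\to0$. Equality in (\ref{gkp}) for $t\to0$ forces exactly two planks to contain $o$. But then the sum is less than $\pi$ for small $t$, a contradiction.

Hence we may assume that $o$ is an interior point of $P_1$. Put $t_1:=d(o,{\rm bd}\,P_1)$ and suppose that $t_1<R$. Let $B_1$ be the ball with center $o$ and radius $t_1$. Since $\alpha_{P_1}(t)=\pi$ for $t\le t_1$, all other $\alpha_{P_i}$ vanish there, so no other plank meets the interior of $B_1$. Choose $x\in B_1\cap{\rm bd}\,P_1$, and let $H$ be the tangent hyperplane of $B_1$ at $x$. Then $H$ supports $P_1$, and by separation it also supports every other plank containing $x$. The boundary of a plank contains no segment, because along a geodesic the function $f=[\,\cdot\,,v]$ satisfies $f''=f$ and cannot be a nonzero constant. Each plank containing $x$ therefore meets $H$ only in $x$. The points of $H\setminus\{x\}$ near $x$ then lie in $B$ and in no plank, a contradiction.

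Thus $t_1\ge R$, which implies $r_1\ge R$. From $\sum\sinh r_i=\sinh R$ we get $m=1$ and $r_1=t_1=R$, so the middle hyperplane of $P_1$ contains $o$. This completes the proof of Theorem 3.

\end{document}
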